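\documentclass{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{conj}{Conjecture}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ee}{\mathrm{e}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Fibonacci-type growth of the numerical semigroup tree\\ in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{numerical semigroup} is an additive submonoid of the nonnegative integers with finite complement, and its \emph{genus} is the size of that complement. Bras-Amor\'os conjectured in 2008 that the number $N(g)$ of numerical semigroups of genus $g$ satisfies $N(g)\ge N(g-1)+N(g-2)$. The weak form $N(g)\ge N(g-1)$ was settled only recently, in a computer-assisted proof by Liu. We prove that $N(g)\ge N(g-1)+\frac12N(g-2)$ for every $g\ge2$. We also show that $N(g)<4.8\,\phi^g$ for every $g$, where $\phi$ is the golden ratio, and that Zhai's constant $S=\lim N(g)/\phi^g$, known to exceed $3.78$, is less than $4.07$. The main tool is a correlation inequality that removes the closure conditions one at a time. Beyond published tables, the proof needs only arithmetic that can be done by hand.
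\end{abstract}

\paragraph{Keywords} Numerical semigroup $\cdot$ Semigroup tree $\cdot$ Genus $\cdot$ Bras-Amor\'os conjecture

\section{Introduction}

A \emph{numerical semigroup} is a submonoid $\Lambda$ of $(\NN_0,+)$ whose complement is finite. The members of the complement are the \emph{gaps} of $\Lambda$. Their number is the \emph{genus} $g$, and the largest of them is the \emph{Frobenius number} $f$ (we put $f=-1$ for $\NN_0$). The least positive element of $\Lambda$ is its \emph{multiplicity} $m$.

Joining each $\Lambda\ne\NN_0$ to $\Lambda\cup\{f\}$ arranges all numerical semigroups in the \emph{semigroup tree}, whose $g$th level consists of the $N(g)$ semigroups of genus $g$. Write $\phi=(1+\sqrt5)/2$. The eventual size of the levels was found by Zhai, following work of Zhao \cite{Zhao}.

\begin{thm}[\cite{Zhai}]\label{thm:zhai}
The limit $S=\lim_{g\to\infty}N(g)/\phi^g$ exists and is finite, and $S>3.78$.
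\end{thm}

Statements about \emph{every} level have been much harder to obtain. The central one is the following.

\begin{conj}[\cite{BA}]\label{conj:BA}
For all $g\ge2$, we have $N(g)\ge N(g-1)+N(g-2)$.
\end{conj}

Eliahou and Fromentin \cite{EF} proved the corresponding inequality for the semigroups with $f<3m$. Almost all semigroups are of this kind, but it is difficult to bound the others with usable constants. O'Dorney \cite{OD}, who determined the limiting distribution of the number of children of a node, reports that Zhai's argument bounds $S$ only by a number of order $10^{16}$. He singles out the strict monotonicity of $N(g)$, the value of $S$, and Conjecture \ref{conj:BA} as the outstanding problems. The upper bounds of Bras-Amor\'os \cite{BAbounds} and Elizalde \cite{Eli}, which hold in every genus, have exponential rate $2$. Bacher \cite{Bacher} and Zhu \cite{Zhu} gave new proofs of Theorem \ref{thm:zhai}, and Zhu obtained the error term $O(1.55^g)$, but their estimates are again asymptotic. Monotonicity was established only this year.

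\begin{thm}[\cite{Liu}]\label{thm:liu}
For all $g\ge1$, we have $N(g)\ge N(g-1)$.
\end{thm}

Liu constructs a partial injection from one level to the next. He controls its exceptions by analytic estimates for $g\ge837$ and by machine evaluation of transfer recurrences below that point.

Theorem \ref{thm:liu} and Conjecture \ref{conj:BA} are the cases $\theta=0$ and $\theta=1$ of the inequality $N(g)\ge N(g-1)+\theta N(g-2)$. We do not reach $\theta=1$. Our main result is the case $\theta=\frac12$.

\begin{thm}\label{thm:main}
For all $g\ge2$,
\[
N(g)\ge N(g-1)+\tfrac12N(g-2).
\]
\end{thm}

In particular, $N(g)$ is strictly increasing for $g\ge1$, which is Conjecture 1 of \cite{OD}. The proof does not use Theorem \ref{thm:liu}. Unlike Liu's proof, it does use the known values of $N(g)$ for small $g$. It also yields a version of Theorem \ref{thm:zhai} with small constants.

\begin{thm}\label{thm:const}
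We have $S<4.07$, and $N(g)<4.8\,\phi^g$ for all $g\ge0$. For every $g\ge1$, the average number $N(g+1)/N(g)$ of children of a node of genus $g$ exceeds $6/5$.
\end{thm}

As a by-product, we obtain the exact exponential rate of the semigroups with $f>3m$. Let $N_q(g)$ count the semigroups of genus $g$ with $f<qm$, and let $r=1.5151\ldots$ be the positive root of $r^6=r^3+2r^2+2r+1$. Zhu \cite{Zhu} showed that $\limsup\,(N(g)-N_3(g))^{1/g}$ lies between $r$ and $1.55$.

\begin{thm}\label{thm:error}
We have $N(g)-N_3(g)=O(gr^g)$ and $N(g)=S\phi^g+O(gr^g)$.
\end{thm}

Section \ref{sec:2} recalls how the semigroups with $f<3m$ are counted by certain polynomials $Z_k$. In Sect.~\ref{sec:3} we bound $Z_k$ by means of a two-term recursion. In Sect.~\ref{sec:4} we show that the same polynomials control all numerical semigroups, treating $f<4m$ and $f>4m$ separately. Section \ref{sec:5} combines these bounds.

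\section{Preliminary facts}\label{sec:2}

Intervals of indices consist of integers. For polynomials $V$ and $W$, we write $V\preceq W$ if $W-V$ has nonnegative coefficients. Throughout,
\[
p=\phi^{-2}=0.38196\ldots,\qquad \mu=1+p,
\]
so that $1-p=\phi^{-1}$.

\subsection{Useful facts from Zhao}

A \emph{pattern} of length $k\ge1$ is a pair $(A,T)$ of subsets of $[0,k]$ such that
\[
0\in A,\qquad k\in T,\qquad (A+A)\cap T=\emptyset.
\]
A numerical semigroup $\Lambda$ with $f=2m+k$ has the pattern
\[
A=\{i\in[0,k]: m+i\in\Lambda\},\qquad T=\{i\in[0,k]:2m+i\notin\Lambda\}.
\]
The pair $(A;k)$ is Zhao's \emph{type} \cite{Zhao}, and patterns are equivalent to Zhu's \emph{stressed words} \cite{Zhu}. Define
\[
Z_k(x)=\sum_{(A,T)}x^{2k+1-|A|+|T|},\qquad W_{k,m}(x)=\sum_\Lambda x^{g(\Lambda)},\qquad \sigma=1+\sum_{k\ge1}Z_k(1/\phi).
\]
The first sum runs over the patterns of length $k$, and the second over the semigroups with multiplicity $m$ and Frobenius number $2m+k$. Let $F_n$ be the Fibonacci numbers, with $F_1=F_2=1$ and with the convention $F_n=0$ for $n\le0$.

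\begin{lem}[\cite{Zhao}]\label{lem:zhao}
There are $F_{g+1}$ semigroups of genus $g$ with $f<2m$. If $m>k$, then $W_{k,m}=(x+x^2)^{m-k-1}Z_k$. Consequently,
\begin{equation}\label{eq:N3}
\sum_{g\ge0}N_3(g)x^g=\frac{1+\sum_{k\ge1}Z_k(x)}{1-x-x^2}.
\end{equation}
\end{lem}

Indeed, when $m>k$, any pattern may be combined with any subset of the $m-k-1$ integers strictly between $m+k$ and $2m$. It is known that $S=\phi\sigma/\sqrt5$ \cite{Zhao,Zhai,Zhu}; this will also follow from our proof of Theorem \ref{thm:error}.

We rely on two published computations.

\begin{lem}\label{lem:data}
\begin{enumerate}
\item[(a)] The quantity $\frac{\phi}{\sqrt5}\bigl(1+\sum_{k\le K}Z_k(1/\phi)\bigr)$ equals $3.68251$ for $K=37$ and $3.78318$ for $K=46$, to five decimal places.
\item[(b)] For $2\le g\le77$, Conjecture \ref{conj:BA} holds and $1.6\,N(g-1)<N(g)<4\phi^g$.
\end{enumerate}
\end{lem}

Part (a) is taken from \cite[Table 1]{Zhao}. To match the notation there, sum over $T$ to get
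\[
Z_k(1/\phi)=\sum_A\phi^{|A|-|(A+A)\cap[0,k]|-k-2}.
\]
Part (b) summarizes the values of $N(g)$ found in \cite{BA,FH,DEF,BAunleaved}.

\subsection{Fibonacci numbers and binomial probabilities}

Binet's formula gives
\begin{equation}\label{eq:fib}
F_{g+1}+\phi^{-1}F_g=\phi^g\quad(g\ge0),\qquad F_n\ge\frac{\phi^n-1}{\sqrt5}\quad(n\in\mathbb Z).
\end{equation}
We also need a lower bound for the binomial probabilities
\[
\beta_n(i)=\binom ni p^i(1-p)^{n-i}=\binom ni\phi^{-n-i}.
\]

\begin{lem}\label{lem:binom}
Let $0\le i\le n$, and put $M=n+1$ and $z=i+\frac12-Mp$. Then
\[
\beta_n(i)\ge\sqrt{\frac{\phi^3}{2\pi M}}\;\exp\Bigl(-\frac{\phi^3z^2}{M}\Bigr).
\]
\end{lem}

\begin{proof}
We use two standard forms of Stirling's inequality:
\[
n!=\frac{M!}{M}\ge\sqrt{2\pi}\,M^{M-1/2}\ee^{-M},\qquad j!\le\sqrt{2\pi}\Bigl(\frac{j+1/2}{\ee}\Bigr)^{j+1/2}.
\]
With $a=i+\frac12$ and $b=M-a$, they give
\[
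\beta_n(i)\ge\frac1{\sqrt{2\pi Mp(1-p)}}\Bigl(\frac{Mp}{a}\Bigr)^a\Bigl(\frac{M(1-p)}{b}\Bigr)^b.
\]
Since $\log t\le t-1$, the product of the last two factors is at least $\exp(-z^2/(Mp(1-p)))$. Finally, $p(1-p)=\phi^{-3}$.
\end{proof}

\section{Recursions}\label{sec:3}

Our aim in this section is a good upper bound on $Z_k(x)$ for $x>0$. The estimates in \cite{Bacher,Zhu,Liu} keep a few of the conditions in $(A+A)\cap T=\emptyset$ and discard the others. We will use all of them. Each condition in turn is traded for a numerical factor and a change of weights.

Consider finitely many independent random variables with values in $\{0,1\}$, together with a family of \emph{forbidden} sets of variables. An outcome is \emph{good} if every forbidden set contains a variable equal to $0$. The following lemma is a two-variable correlation inequality of the kind familiar from Chebyshev and Harris \cite{Harris}.

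\begin{lem}\label{lem:decouple}
Suppose that $\{X,Y\}$ is forbidden and that no other forbidden set contains both $X$ and $Y$. Let $u=\Pr(X=0)>0$, $v=\Pr(Y=0)>0$, and $\lambda=u+v-uv$. Form a new system by deleting the forbidden set $\{X,Y\}$ and replacing $u,v$ by $u/\lambda,v/\lambda$. Then
\[
\Pr\nolimits_{\mathrm{old}}(\text{good})\le\lambda\Pr\nolimits_{\mathrm{new}}(\text{good}).
\]
\end{lem}

\begin{proof}
Condition on all the other variables. We may assume that they satisfy the conditions involving neither $X$ nor $Y$. By hypothesis, the forbidden sets other than $\{X,Y\}$ then require nothing, or $X=0$, or $Y=0$, or both. In these four cases the left side is $\lambda$, $u$, $v$, $uv$, and the right side is $\lambda$, $u$, $v$, $uv/\lambda$.
\end{proof}

We call this operation \emph{decoupling} the pair $\{X,Y\}$.

Fix $x>0$ and put
\[
D=1+x+x^2,\qquad P=\frac D{D+1},\qquad Q=\frac{1+x}{D},\qquad B=(x^2+x^3)(x+x^2+x^3).
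\]
Define
\begin{equation}\label{eq:cd}
c_0=1,\qquad c_{j+1}=P+Q-\frac{PQ}{c_j},\qquad d_j=\frac QP(c_j-P).
\end{equation}
We have $c_{j+1}-P=Q(1-P/c_j)$, the same identity with $P$ and $Q$ exchanged, and $c_j-c_{j+1}=(c_j-P)(c_j-Q)/c_j$. Hence $c_j$ decreases to $\max(P,Q)$, and the $d_j$ are positive and decreasing. Let $v_0=(1,0,0,\ldots)$, indexed by $j\ge0$, and set
\begin{equation}\label{eq:rec}
v_{\ell+1}(j)=c_jv_\ell(j)+d_{j-1}v_\ell(j-1),\qquad R_\ell=R_\ell(x)=\sum_{j\ge0}v_\ell(j),
\end{equation}
where the term $d_{j-1}v_\ell(j-1)$ is absent for $j=0$.

\begin{lem}\label{lem:Z}
If $k=2\ell+1+\epsilon$ with $\epsilon\in\{0,1\}$, then
\[
Z_k(x)\le x^3(x^2+x^3)^\epsilon B^\ell R_\ell(x).
\]
\end{lem}

\begin{proof}
Every pattern has $0\in A\setminus T$ and $k\in T\setminus A$. For $0<i<k$, let $X_i$ and $Y_i$ indicate whether $i\in A$ and $i\in T$, respectively. Make these variables independent, with $\Pr(X_i=0)=x/(1+x)$ and $\Pr(Y_i=0)=1/(1+x)$. Forbid the sets
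\[
\{X_i,Y_i\},\qquad\{X_i,X_{k-i}\},\qquad\{X_i,X_{i'},Y_{i+i'}\}\quad(i\le i',\ i+i'<k),
\]
in which a repeated variable is listed once. The good outcomes are the patterns, and
\[
Z_k(x)=x^{k+2}(1+x)^{2k-2}\Pr(\text{good}).
\]
No two variables lie together in more than one forbidden set, so Lemma \ref{lem:decouple} applies at each step below.

First decouple the $k-1$ pairs $\{X_i,Y_i\}$. Each gives the factor $D/(1+x)^2$. Afterwards $\Pr(X_i=0)=(x+x^2)/D=1-1/D$ and $\Pr(Y_i=0)=Q$.

Next decouple the pairs $\{X_i,X_{k-i}\}$ for $1\le i\le\ell$. Each gives the factor $1-D^{-2}=(x+x^2)/(DP)$ and leaves both variables vanishing with probability $P$. If $k$ is even, the singleton $\{X_{k/2}\}$ is forbidden, so $\Pr(\text{good})$ is proportional to $\Pr(X_{k/2}=0)$. We keep this singleton and reset that probability to $P$, which gives one more factor $(x+x^2)/(DP)$.

For $1\le a\le\ell+1$, let $\pi(a,j)$ be the probability of a good outcome in the following system. Each $X$ vanishes with probability $P/c_j$ and each $Y$ with probability $Q/c_j$. The forbidden sets are the $\{X_i,X_{i'},Y_{i+i'}\}$ with $a\le i\le i'$, together with $\{X_{k/2}\}$ if $k$ is even. So far we have shown that
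\begin{equation}\label{eq:Zpi}
Z_k(x)\le x^3(x^2+x^3)^\epsilon B^\ell P^{-\ell-\epsilon}\pi(1,0).
\end{equation}

To bound $\pi(a,j)$ for $a\le\ell$, condition on $X_a$. If $X_a=0$, the sets with $i=a$ disappear. If $X_a=1$, then $Y_{2a}$ must vanish, and this variable occurs in no other forbidden set. The other sets with $i=a$ become the $k-2a-1$ disjoint pairs $\{X_{i'},Y_{a+i'}\}$ with $a<i'<k-a$. Decoupling one of these gives the factor
\[
\frac P{c_j}+\frac Q{c_j}-\frac{PQ}{c_j^2}=\frac{c_{j+1}}{c_j}
\]
and changes the two probabilities to $P/c_{j+1}$ and $Q/c_{j+1}$. Every variable that occurs in a remaining forbidden set belongs to one of these pairs. Therefore
\[
\pi(a,j)\le\frac P{c_j}\,\pi(a+1,j)+\Bigl(1-\frac P{c_j}\Bigr)\frac Q{c_j}\Bigl(\frac{c_{j+1}}{c_j}\Bigr)^{k-2a-1}\pi(a+1,j+1).
\]
In terms of $\hat\pi(a,j)=c_j^{\,k-2a+1}P^{\,a-1-\ell-\epsilon}\pi(a,j)$, this reads
\[
\hat\pi(a,j)\le c_j\hat\pi(a+1,j)+d_j\hat\pi(a+1,j+1).
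\]
Also $\pi(\ell+1,j)=(P/c_j)^\epsilon$, so $\hat\pi(\ell+1,j)=1$. Iterating $\ell$ times gives $\hat\pi(1,0)\le R_\ell$, and \eqref{eq:Zpi} completes the proof.
\end{proof}

The next lemma allows a few values of $R_\ell$ to control all the others.

\begin{lem}\label{lem:logconcave}
The ratio $R_{\ell+1}/R_\ell$ is nonincreasing in $\ell$.
\end{lem}

\begin{proof}
For $j<j'$, let $\Delta_\ell(j,j')=v_\ell(j)v_{\ell+1}(j')-v_\ell(j')v_{\ell+1}(j)$. These minors are nonnegative for $\ell=0$. The recursion \eqref{eq:rec} multiplies by a nonnegative bidiagonal matrix, all of whose $2\times2$ minors are nonnegative. By the Cauchy--Binet formula, $\Delta_\ell(j,j')\ge0$ for all $\ell$. Since $R_{\ell+1}=\sum_j(c_j+d_j)v_\ell(j)$, we obtain
\[
R_{\ell+1}^2-R_\ell R_{\ell+2}=\sum_{j<j'}(c_j+d_j-c_{j'}-d_{j'})\Delta_\ell(j,j')\ge0.\qedhere
\]
\end{proof}

We now evaluate these bounds at $x=1/\phi$, $x=4/5$ and $x=1$.

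\begin{lem}\label{lem:num}
\begin{enumerate}
\item[(a)] For $\ell\ge29$, we have $Z_{2\ell+1}(1/\phi)+Z_{2\ell+2}(1/\phi)\le0.0223\cdot0.838^{\ell-29}$.
\item[(b)] We have $\sigma<5.62$.
\item[(c)] For all $\ell\ge0$, we have $R_\ell(4/5)\le22.2\cdot1.038^{\ell-29}$.
\item[(d)] We have $N_3(g)>3.62\,\phi^g$ for $g\ge77$, and $N_3(g)>3.659\,\phi^g$ for $g\ge79$.
\end{enumerate}
\end{lem}

\begin{proof}
At $x=1/\phi$ we have $P=2/3$, $Q=\phi/2$ and $B=2p$. Lemma \ref{lem:Z} bounds the sum in (a) by $p(2p)^\ell R_\ell$. Thirty steps of \eqref{eq:rec} give the following values, with the last row rounded up.
\[
\begin{array}{c|cccccccc}
\ell&23&24&25&26&27&28&29&30\\\hline
R_\ell&77.90&86.94&96.69&107.18&118.44&130.48&143.34&157.03\\
p(2p)^\ell R_\ell&.0608&.0519&.0441&.0373&.0315&.0265&.0223&.0187
\end{array}
\]
Since $2pR_{30}/R_{29}<0.838$, part (a) follows from Lemma \ref{lem:logconcave}. The lengths $k\ge47$ thus contribute at most $0.2521+0.0223/0.162<0.39$ to $\sigma$. By Lemma \ref{lem:data}(a), the rest of $\sigma$ is less than $5.229$. This proves (b).

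At $x=4/5$ we have $P=61/86$ and $Q=45/61$. The recursion gives $R_{28}=21.30$, $R_{29}=22.14$ and $R_{30}=22.96$, to two decimal places. Hence $R_{30}/R_{29}<1.038<R_{29}/R_{28}$, and Lemma \ref{lem:logconcave} gives (c).

At $x=1$ we have $B=6$, $d_0=2/9$, and $c_j+d_j\le c_1+d_1=115/108<1.065$ for $j\ge1$. The quantity $3.42\,v_\ell(0)+\sum_{j\ge1}v_\ell(j)$ therefore grows by a factor of at most $1.065$ at each step. So $R_\ell(1)\le3.42\cdot1.065^\ell$, and Lemma \ref{lem:Z} gives
\[
1+\sum_{k\le37}Z_k(1)\le1+3.42\cdot6.39^{18}\Bigl(1+\frac3{5.39}\Bigr)<1.68\cdot10^{15}<0.061\sqrt5\,\phi^{77}.
\]
Keep only the terms with $k\le37$ in \eqref{eq:N3}. By \eqref{eq:fib} and Lemma \ref{lem:data}(a),
\[
N_3(g)\ge\frac{\phi^{g+1}}{\sqrt5}\Bigl(1+\sum_{k\le37}Z_k(1/\phi)\Bigr)-\frac1{\sqrt5}\Bigl(1+\sum_{k\le37}Z_k(1)\Bigr)>3.6825\,\phi^g-0.061\,\phi^{77}.
\]
This implies (d).
\end{proof}

\section{Bounding \texorpdfstring{$N(g)$}{N(g)}}\label{sec:4}

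When $m\le k$, the intervals described by $A$ and $T$ overlap, and the exponent $m-k-1$ in Lemma \ref{lem:zhao} is negative. We begin by finding an inequality to replace that lemma.

Let $X_i$ and $Y_i$, now for $0\le i\le k$, be the indicators of $A$ and $T$. Call $X_i$ \emph{inner} if $i>k/2$, and call $Y_i$ \emph{inner} if $i\le k/2$. There are $k+1$ inner variables. A \emph{frame} $\Phi$ of length $k$ is an assignment of the other variables that extends to a pattern.

Each condition $X_iX_{i'}Y_{i+i'}=0$ involves at most one inner variable. Once the frame is fixed, each inner variable is therefore either \emph{blocked} (forced to be $0$) or \emph{free}, independently of the others. Let $b(\Phi)$ be the number of blocked variables. The patterns with frame $\Phi$ contribute $x^{\gamma(\Phi)}(x+x^2)^{k+1-b(\Phi)}$ to $Z_k$, for some integer $\gamma(\Phi)$. Define
\[
E_{k,t}(x)=\sum_{\Phi:\ b(\Phi)\le t}x^{\gamma(\Phi)}(x+x^2)^{t-b(\Phi)},
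\]
the sum running over frames of length $k$. Then
\begin{equation}\label{eq:E}
(x+x^2)E_{k,t}\preceq E_{k,t+1},\qquad E_{k,t}=(x+x^2)^{t-k-1}Z_k\quad(t>k).
\end{equation}

\begin{lem}\label{lem:unglue}
Let $k,m\ge1$ and $n=\max(0,k+1-2m)$. Then
\[
(x+x^2)^nW_{k,m}\preceq E_{k,m+n}.
\]
\end{lem}

\begin{proof}
For $m>k$ this is Lemma \ref{lem:zhao}, so let $m\le k$. Say that a pattern is \emph{glued} at $i\in[0,k-m]$ if $X_{m+i}=1-Y_i$. For $I\subseteq[0,k-m]$, let $V_I$ be the sum of $x^{m+k-|A|+|T\setminus I|}$ over the patterns glued at every $i\in I$. In particular, $V_\emptyset=x^{m-k-1}Z_k$.

The pattern of a semigroup is glued everywhere, because $X_{m+i}$ and $Y_i$ both describe the integer $2m+i$. It determines the semigroup, whose genus is $(m-1)+(k+1-|A|)+|T\setminus[0,k-m]|$. Thus $W_{k,m}\preceq V_{[0,k-m]}$.

We claim that $(1+x)V_I\preceq V_{I\setminus\{i\}}$ for $i\in I$. Fix all the variables except $X_{m+i}$ and $Y_i$, in a way that extends to a pattern. No condition involves both of these variables, since $m+i>i$. So each is blocked or free independently of the other. Let $u,v\in\{0,1\}$ indicate whether $X_{m+i}$ and $Y_i$, respectively, are free. Up to a common power of $x$, the contributions to $V_I$ and $V_{I\setminus\{i\}}$ are $u+vx$ and $(u+x)(1+vx)$. The claim follows from the identity
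\begin{equation}\label{eq:split}
(u+x)(1+vx)=(1+x)(u+vx)+x(1-u)(1-v).
\end{equation}

Now let $I$ consist of those $i\in[0,k-m]$ for which both $X_{m+i}$ and $Y_i$ are inner, that is, $k/2-m<i\le k/2$. If $2m>k$, this is all of $[0,k-m]$; otherwise $|I|=m$. In both cases $|I|=k+1-m-n$. Applying the claim $n$ times gives $(1+x)^nW_{k,m}\preceq V_I$.

Finally, consider the contribution of a single frame $\Phi$ to $V_I$. It is zero if, for some $i\in I$, both $X_{m+i}$ and $Y_i$ are blocked. Otherwise there are at least $|I|$ free variables, so $b(\Phi)\le m+n$. In this case \eqref{eq:split} shows that the contribution is that of $\Phi$ to $V_\emptyset$ divided by $(1+x)^{|I|}$, namely
\[
x^{\gamma(\Phi)-n}(x+x^2)^{m+n-b(\Phi)}.
\]
Hence $x^nV_I\preceq E_{k,m+n}$, and the lemma follows.
\end{proof}

We need to sum Lemma \ref{lem:unglue} over $m$ while holding the genus fixed. This is most easily done in the language of random walks. A \emph{walk} consists of a frame $\Phi$ of some length $k$, a sequence of steps $\xi_1,\xi_2,\ldots\in\{1,2\}$, and a real number $U$ between $0$ and $1$. Its position at an integer time $t\ge b(\Phi)$ is
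\[
G(t)=\gamma(\Phi)+\xi_1+\cdots+\xi_{t-b(\Phi)}.
\]
Any statement about $G(t)$ is understood to include the condition $t\ge b(\Phi)$.

Define a measure $\nu$ on walks as follows. The frame $\Phi$ has mass $\phi^{-\gamma(\Phi)}$. Given $\Phi$, the steps and $U$ are independent, each step equals $2$ with probability $p$, and $U$ is uniform. Let $\nu_k$ be the restriction of $\nu$ to frames of length $k$. Then $\nu_k$ has total mass $Z_k(1/\phi)$, so $\nu$ has total mass $\sigma-1$. Moreover,
\begin{equation}\label{eq:walk}
\nu_k\bigl(G(t)=a\bigr)=\phi^{-a}[x^a]E_{k,t}(x).
\end{equation}

Fix $g\ge1$, and for a walk with frame of length $k$ write $n(t)=2t-k-1$. Call the walk \emph{high at time $t$} if
\begin{equation}\label{eq:high}
G(t)\ge g+\mu\,n(t)-1.4+U.
\end{equation}
The right side increases by $2\mu>2$ at each step. Hence the times at which a walk is high form a finite, possibly empty, interval beginning at $b(\Phi)$. Let $\tau(n)$ be the measure of the set of walks that are high at some time $t$ with $n(t)\ge n$.

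\subsection{Bounding \texorpdfstring{$N_4$}{N4}}

\begin{lem}\label{lem:shallow}
We have $N_4(g)+\phi^{-1}N_4(g-1)\le(\sigma-\tau(4))\,\phi^g$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:zhao} and \eqref{eq:fib}, the semigroups with $f<2m$ contribute exactly $\phi^g$ to the left side. For the others we have $2m\ge k+1$, so $W_{k,m}\preceq E_{k,m}$ by Lemma \ref{lem:unglue}. By \eqref{eq:walk}, the contribution of the pair $(k,m)$ is at most $\phi^g$ times
\[
\nu_k\bigl(G(m)=g\bigr)+p\,\nu_k\bigl(G(m)=g-1\bigr)=\nu_k\bigl(G(m)\le g<G(m+1)\bigr).
\]
These events are disjoint for different $m$.

It remains to check that they contain no walk that is high at a time $t$ with $n=n(t)\ge4$. For $2m\ge k+1$ we have $2(t-m)\le n$. Such a walk therefore satisfies
\[
G(m)\ge G(t)-n\ge g+pn-1.4>g
\]
whenever $G(m)$ is defined.
\end{proof}

\subsection{Bounding \texorpdfstring{$N-N_4$}{N-N4}}

Write $N^*(g)=N(g)-N_4(g)$. Since $m$ does not divide $f$, the semigroups counted by $N^*$ have $f>4m$, and so $n=k+1-2m\ge2$ in Lemma \ref{lem:unglue}. We will charge them to the walks that are high for the last time at $t=m+n$.

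A walk at the position $G(t)=g+\mu\,n(t)-1.4+y$ is high for the last time at $t$ exactly when $0\le y-U<2\mu-\xi$, where $\xi$ is its next step. This has probability
\[
H(y)=\int_{y-1}^y\psi(s)\,ds,\qquad\text{where}\quad
\psi(s)=\begin{cases}1&\text{if }0\le s<2p,\\ \phi^{-1}&\text{if }2p\le s<2p+1,\\0&\text{otherwise.}\end{cases}
\]
Put
\[
\kappa_n=\sum_iH(i-pn+1.4)\,\beta_n(i),\qquad\kappa_n'=\sum_iH(i-pn+1.4)\,\beta_n(i+1).
\]

\begin{lem}\label{lem:kappa}
Let $\Omega(2)=\Omega(3)=2$, and let $\Omega(n)=0.075(n+41)$ for $n\ge4$. Then $\kappa_n\ge1/\Omega(n)$ and $\kappa_n'\ge\kappa_n/(2\phi)$ for all $n\ge2$.
\end{lem}

\begin{proof}
Direct evaluation gives $\kappa_2=0.569\ldots$, $\kappa_2'=0.397\ldots$, $\kappa_3=0.5009\ldots$ and $\kappa_3'=0.348\ldots$. So let $n\ge4$.

The function $H$ vanishes unless $0<y<2+2p$. The indices that matter therefore satisfy $pn-1.4<i<pn+1.364$. This implies $0\le i\le(2n-1)/3$: for $n\ge6$ the implication is immediate, and for $n=4,5$ it holds because $i$ is an integer. For these indices,
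\[
\frac{\beta_n(i+1)}{\beta_n(i)}=\frac{n-i}{(i+1)\phi}\ge\frac1{2\phi},
\]
which proves the second assertion.

The relevant arguments $y=i-pn+1.4$ are among $s,s+1,s+2$ for some $s$ with $0<s\le1$. The three values of $H$ sum to $\int\psi=\mu$. Writing $t_+=\max(t,0)$, we have
\[
H(s)\le s,\qquad H(s+1)\le\phi^{-1}+p(2p-s)_+,\qquad H(s+2)=\phi^{-1}(2p-s)_+.
\]
The number $z$ of Lemma \ref{lem:binom} equals $y-0.9-p$. We bound the three terms of $\sum H(y)z^2$ separately. By the arithmetic--geometric mean inequality, the first is at most $\frac4{27}(1.282)^3<0.313$, and the third is at most $\frac4{27\phi}(1.482)^3<0.299$. If $s\le2p$, the bound for the second is largest at $s=2p$, where it is less than $0.144$. If $s>2p$, the second is less than $0.319$ and the third vanishes. In all cases $\sum H(y)z^2<0.76$.

Since $0.76\,\phi^3/\mu<2.33$, Lemma \ref{lem:binom} and Jensen's inequality give, with $M=n+1$,
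\[
\frac1{\kappa_n}\le\frac1\mu\sqrt{\frac{2\pi M}{\phi^3}}\;\ee^{2.33/M}<0.8813\sqrt M\,\ee^{2.33/M}.
\]
The derivative of $\sqrt M\,\ee^{2.33/M}/(M+40)$ has the sign of $-(M^2-35.34M+186.4)$. Its maximum over $M\ge5$ is thus attained at $M=5$ or at the larger root $M\approx28.9$, and both values are less than $0.085$. Hence $1/\kappa_n<0.075(M+40)$.
\end{proof}

\begin{lem}\label{lem:deep}
We have
\[
N^*(g)+\tfrac12N^*(g-1)\le\Bigl(2\tau(2)+1.375\,\tau(4)+0.075\sum_{n\ge5}\tau(n)\Bigr)\phi^g.
\]
\end{lem}

\begin{proof}
Fix $k$ and $m$ with $n=k+1-2m\ge2$. Put $t=m+n$, so that $n(t)=n$, and let $w_a=\phi^{-a}[x^a]W_{k,m}$. Lemma \ref{lem:unglue} and \eqref{eq:walk} give, for every integer $i$,
\[
\nu_k\bigl(G(t)=g+n+i\bigr)\ge w_g\beta_n(i)+w_{g-1}\beta_n(i+1).
\]
Multiply by $H(i-pn+1.4)$ and sum over $i$. By Lemma \ref{lem:kappa},
\[
\nu_k(\text{high for the last time at }t)\ge\kappa_nw_g+\kappa_n'w_{g-1}\ge\frac1{\Omega(n)}\Bigl(w_g+\frac{w_{g-1}}{2\phi}\Bigr).
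\]
The last parenthesis is the contribution of $(k,m)$ to $\phi^{-g}(N^*(g)+\frac12N^*(g-1))$. Since $k$ and $n$ determine $m$, summing over all pairs gives
\[
\phi^{-g}\bigl(N^*(g)+\tfrac12N^*(g-1)\bigr)\le\sum_{n\ge2}\Omega(n)\bigl(\tau(n)-\tau(n+1)\bigr).
\]
Summation by parts finishes the proof.
\end{proof}

It remains to show that few walks are high.

\begin{lem}\label{lem:tau}
If $g\ge78$ and $n\ge2$, then $\tau(n)\le0.135\cdot0.838^{\lfloor(n-2)/4\rfloor}$.
\end{lem}

\begin{proof}
Take $x=4/5$, so that $x+x^2=1.2^2$. Put
\[
\zeta=x\phi=1.2944\ldots,\qquad\eta=1.2\,\zeta^{-\mu}<0.8401.
\]
Fix a frame $\Phi$ of length $k$, and let $t$ be the least integer with $t\ge b(\Phi)$ and $n(t)\ge n$. A walk with this frame is counted by $\tau(n)$ if and only if it is high at time $t$.

Because $1<\zeta<\ee$, we have $\Pr(U\le y)\le\zeta^{y-1}$ for all real $y$. Also, the mean of $\zeta^{\xi_1}$ is $x+x^2$. By \eqref{eq:high}, the frame contributes to $\tau(n)$ at most
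\[
x^{\gamma(\Phi)}(x+x^2)^{t-b(\Phi)}\zeta^{0.4-g-\mu n(t)}
=x^{\gamma(\Phi)}(x+x^2)^{k+1-b(\Phi)}\cdot1.2^{-k-1}\zeta^{0.4-g}\eta^{n(t)}.
\]
The frames of length $k$ together thus contribute at most $Z_k(4/5)\,1.2^{-k-1}\zeta^{-77.6}\eta^n$. By Lemmas \ref{lem:Z} and \ref{lem:num}(c), the lengths $2\ell+1$ and $2\ell+2$ contribute at most
\[
0.697\cdot1.5616^\ell R_\ell(4/5)\,\zeta^{-77.6}\eta^n\le0.0128\cdot1.621^{\ell-29}\eta^n.
\]

Let $j=\lfloor(n-2)/4\rfloor$. We use this bound for $\ell\le30+j$. For larger $\ell$ we use the total mass, which is bounded in Lemma \ref{lem:num}(a). The result is
\begin{align*}
\tau(n)&\le\frac{0.0128\cdot1.621^{j+2}\,\eta^{4j+2}}{0.621}+\frac{0.0223\cdot0.838^{j+2}}{0.162}\\
&\le0.0383\,(1.621\,\eta^4)^j+0.0967\cdot0.838^j.
\end{align*}
Since $1.621\,\eta^4<0.838$, the lemma follows.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:const} and \ref{thm:error}}\label{sec:5}

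The bounds of the last section combine into one inequality.

\begin{lem}\label{lem:total}
For $g\ge78$,
\[
N(g)+\phi^{-1}N_4(g-1)+\tfrac12N^*(g-1)<6.17\,\phi^g.
\]
\end{lem}

\begin{proof}
Add Lemmas \ref{lem:shallow} and \ref{lem:deep}. By Lemmas \ref{lem:num}(b) and \ref{lem:tau}, the resulting coefficient of $\phi^g$ is
\begin{align*}
\sigma+2\tau(2)+0.375\,\tau(4)+0.075\sum_{n\ge5}\tau(n)
&<5.62+0.135\Bigl(2.375+0.075\Bigl(1+\frac{4\cdot0.838}{0.162}\Bigr)\Bigr)\\
&<6.17.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that $N(g+1)\ge N(g)+\frac12N(g-1)$ for all $g\ge1$. For $g\le76$ this follows from Lemma \ref{lem:data}(b). For $g=77$, Lemmas \ref{lem:data}(b) and \ref{lem:num}(d) give
\[
N(77)+\tfrac12N(76)<5.24\,\phi^{77}<3.62\,\phi^{78}<N(78).
\]
Now let $g\ge78$. By Lemma \ref{lem:num}(d), we have $N_4(g-1)\ge N_3(g-1)>3.62\,\phi^{g-1}$. Lemma \ref{lem:total} then yields
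\[
N(g)+\tfrac12N(g-1)<6.17\,\phi^g-\Bigl(\frac1\phi-\frac12\Bigr)N_4(g-1)<5.91\,\phi^g.
\]
On the other hand, Lemma \ref{lem:num}(d) also gives
\[
N(g+1)\ge N_3(g+1)>3.659\,\phi^{g+1}>5.92\,\phi^g.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}]
By Lemma \ref{lem:num}(b), $S=\phi\sigma/\sqrt5<4.07$. For $g\ge78$, Lemmas \ref{lem:total} and \ref{lem:num}(d) give
\[
N(g)<(6.17-3.62\,p)\phi^g<4.8\,\phi^g.
\]
Smaller $g$ are covered by Lemma \ref{lem:data}(b) and $N(0)=N(1)=1$. Finally, for $g\ge77$ we have $N(g+1)/N(g)>3.62\,\phi/4.8>6/5$, and for $1\le g\le76$ we again use Lemma \ref{lem:data}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:error}]
Take $x=1/r$. Then $B=1$, $P=0.676\ldots$ and $Q=0.792\ldots$, so $c_j+d_j$ tends to $Q^2/P<0.93$. Also $c_j\le c_1<0.94$ for $j\ge1$. We can therefore choose numbers $\omega_j\ge1$, for $j\ge1$, such that
\[
c_j\omega_j+d_j\omega_{j+1}\le0.95\,\omega_j.
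\]
To do so, put $\omega_j=1$ for large $j$ and work downwards. The sum $L_\ell=\sum_{j\ge1}\omega_jv_\ell(j)$ then satisfies $L_{\ell+1}\le0.95L_\ell+d_0\omega_1$. Hence $R_\ell\le1+L_\ell$ is bounded, and Lemma \ref{lem:Z} gives $Z_k(1/r)=O(1)$.

Only lengths $k\le g$ contribute to the coefficient of $x^g$ in $\sum_kZ_k$, so this coefficient is $O(gr^g)$. By \eqref{eq:N3} and Binet's formula,
\[
N_3(g)=\frac{\phi\sigma}{\sqrt5}\,\phi^g+O(gr^g).
\]
For $m\le k$, Lemma \ref{lem:unglue} and \eqref{eq:E} give $(x+x^2)^{k+1-m}W_{k,m}\preceq Z_k$. Since $x+x^2>1$ at $x=1/r$, it follows that $\sum_{m\le k}W_{k,m}(1/r)=O(1)$. A semigroup of genus $g$ has $k<f<2g$, and so $N(g)-N_3(g)=O(gr^g)$.
\end{proof}

\section{Conclusions}

The argument rests on two inequalities, each involving only two variables at a time. Lemma \ref{lem:decouple} bounds the number of patterns, and \eqref{eq:split} compares arbitrary semigroups with patterns. They lose little enough that the estimates take over at genus $78$, where the values in Lemma \ref{lem:data}(b) end.

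Conjecture \ref{conj:BA} itself is not proved here, and sharper constants alone would not prove it. Our lower bound for $N(g+1)$ ignores the semigroups with $f>3m$. Their number has exponential rate $r$, and so does the surplus $N_3(g+1)-N_3(g)-N_3(g-1)$. Theorem \ref{thm:error} shows that the coefficient $\frac12$ can be replaced by $1-O(g(r/\phi)^g)$. To reach $1$, however, one must also count these semigroups from below.

There is room for improvement short of that. Comparison with Zhao's table shows that Lemma \ref{lem:Z} overestimates $Z_{45}(1/\phi)$ by a factor of about $3$. A version of decoupling that retained some of the correlations could narrow the interval $3.78<S<4.07$ and raise the coefficient in Theorem \ref{thm:main}.

\end{document}
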